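\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\epi}{\stackrel{\mathrm{e}}{\rightarrow}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\vphi}{\varphi^{\alpha}_{\mu}}
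\newcommand{\av}{\psi^{\alpha}_{\mu}}
\newcommand{\avn}{\psi^{\alpha}_{\mu,\nu}}

\title{An exact proximal average for prox-bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a convex combination of proximal mappings of possibly nonconvex functions is always a proximal mapping. This answers a question of Chen, Wang and Planiden. For lower semicontinuous functions on $\R^n$ and parameters below the threshold of prox-boundedness, we construct an average whose proximal mapping is the convex combination itself, with no convexification. The average can be chosen hypoconvex, differentiable as soon as one of the functions is, and epi-continuous from one function to the other. The identity extends to integrals and to Bregman distances. By characterizing set-valued proximal mappings, we obtain the positive answer for all proper functions on a Hilbert space and all parameters. At the threshold, and in every infinite-dimensional Hilbert space, it may be impossible to choose the representing function lower semicontinuous.
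\end{abstract}

\section{Introduction}

The proximal average of convex functions \cite{BGLW} is a function whose proximal mapping is the average of the given proximal mappings. Chen, Wang and Planiden \cite{CWP} extended it to two prox-bounded functions by the formula
\begin{equation}\label{e:phi}
\vphi=-e_\mu\Big(-\sum_i\alpha_ie_\mu f_i\Big),
\end{equation}
and proved \cite[Theorem 5.4]{CWP} that
\begin{equation}\label{e:old}
\Prox_\mu\vphi=\sum_i\alpha_i\conv\Prox_\mu f_i .
\end{equation}
The convex hulls in \eqref{e:old} can add many points. Where the average of two proximal mappings has the value $\{-1,0,1\}$, the right-hand side is $[-1,1]$. In \cite[Section 10]{CWP} the authors ask whether the convex combination of the proximal mappings themselves must be a proximal mapping.

In this work we show that it must. Under the assumptions of \cite{CWP}, and for any number of functions, we construct lower semicontinuous averages $\avn$, $0\le\nu\le\mu$, such that $\psi^\alpha_{\mu,\mu}=\vphi$ and
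\begin{equation}\label{e:new}
\Prox_\mu\avn=\sum_i\alpha_i\Prox_\mu f_i\qquad\text{for every }\nu\in[0,\mu[.
\end{equation}
Thus the convexification occurs only at the endpoint of the family. For $\nu>0$ these averages keep the hypoconvexity and differentiability of $\vphi$. We then remove every assumption from the question. The answer is positive for all proper functions on a Hilbert space and all $\mu>0$, and we give sharp conditions under which lower semicontinuity can be retained.

\subsection{Outline}

The rest of this section fixes notation, discusses earlier work and lists the standing assumptions. Section~\ref{s:prel} contains two lemmas, on proximal hulls and on epi-averages. Section~\ref{s:char} characterizes set-valued proximal mappings. In Section~\ref{s:main} we define the average and prove \eqref{e:new}. Its epi-continuity and differentiability are treated in Sections~\ref{s:epi} and~\ref{s:diff}. Section~\ref{s:int} extends the identity to integrals and Bregman distances. Section~\ref{s:gen} answers the question in full generality and gives the counterexamples.

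\subsection{Constructs from variational analysis}

Let $X\neq\{0\}$ be a real Hilbert space and $\q=\frac12\|\cdot\|^2$. For a proper $f:X\to\RX$ and $\lambda>0$, the \emph{Moreau envelope}, \emph{proximal mapping} and \emph{proximal hull} are
\begin{gather*}
e_\lambda f(x)=\inf_y\{f(y)+\q(y-x)/\lambda\},\qquad
\Prox_\lambda f(x)=\argmin_y\{f(y)+\q(y-x)/\lambda\},\\
h_\lambda f(y)=\sup_x\{e_\lambda f(x)-\q(y-x)/\lambda\}=-e_\lambda(-e_\lambda f)(y).
\end{gather*}
We put $h_0f=f$. The \emph{threshold of prox-boundedness} $\lambda_f$ is the supremum of those $\lambda$ for which $f+\q/\lambda$ is bounded below. Hence $\mu<\lambda_f$ implies $\mu f+\q\ge\delta\q-c$ for some $\delta>0$ and $c\in\R$. We call $f$ \emph{$\lambda$-proximal} if $f+\q/\lambda$ is convex, \emph{hypoconvex} if this holds for some $\lambda>0$, and \emph{coercive} if $f(y)/\|y\|\to\infty$ as $\|y\|\to\infty$.

We write lsc for lower semicontinuous, $\cl f$ for the lsc hull, $f^*$ for the Fenchel conjugate, $\hat\partial f$ for the Fr\'echet subdifferential and $\iota_C$ for the indicator of a set $C$. The proper lsc convex functions form the class $\Gamma_0(X)$. For $w\in\Gamma_0(X)$ and $\varepsilon\ge0$,
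\[
\partial_\varepsilon w(x)=\{y:\ w(x)+w^*(y)\le\scal xy+\varepsilon\},\qquad \partial w=\partial_0w.
\]
Sums of sets are Minkowski sums. For a proper function $F$, put
\[
M_F(x)=\argmin\,(F-\scal x\cdot)=\{y:\ F(y)+F^*(x)=\scal xy\}.
\]
Expanding the square gives
\begin{equation}\label{e:tilt}
\Prox_\mu f=M_F\quad\text{and}\quad \mu e_\mu f=\q-F^*,\qquad\text{where }F=\mu f+\q .
\end{equation}
We call $T:X\rightrightarrows X$ a \emph{proximal mapping} if there is a proper $f$ with $T(x)=\Prox_\mu f(x)$ for every $x$. By \eqref{e:tilt}, these are the mappings $M_F$ with $F$ proper, so the notion does not depend on $\mu$.

\subsection{Related work}

The closest results are those of \cite{CWP}, which we cite with the numbering of the arXiv version. Wang and Bauschke \cite{WB} extended \eqref{e:old} to Bregman distances, again with convex hulls. Earlier nonconvex averages are due to Hare \cite{Hare} and to Yu, Zheng, Marchetti-Bowick and Xing \cite{Yu}. The latter authors obtain an average whose proximal mapping is contained in the convex combination, and they characterize proximal mappings on the real line.

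Gribonval and Nikolova \cite[Theorem 1]{GN} proved that the selections of proximal mappings are exactly the selections of subdifferentials of convex functions. Their theorem shows that each selection of a convex combination is a selection of some proximal mapping, but it does not give equality of the set-valued mappings. Section~\ref{s:char} supplies the set-valued counterpart. For convex functions, compositions with linear operators and integrals of proximal mappings were studied by Combettes \cite{Com} and by B\`ui and Combettes \cite{BuiC}.

Our starting formula \eqref{e:def} is the one used for convex functions in \cite{BGLW}. The case $\nu=0$ of \eqref{e:new} then follows from the rule for minimizers of an exact infimal convolution. That rule appears in \cite[Lemma 7.3]{CWP}, where it is applied after convexification. To restore regularity, we observe that a proximal hull with a smaller parameter leaves the proximal mapping unchanged.

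\subsection{Blanket assumptions}

Throughout, $\mu>0$, and the weights $\alpha_1,\dots,\alpha_m$ are positive with sum $1$. When a zero weight is allowed, its term is omitted. The functions $f_1,\dots,f_m$ are proper with thresholds $\lambda_i$, and $\bl=\min_i\lambda_i$. Unless stated otherwise, $F_i=\mu f_i+\q$. In Sections~\ref{s:main}--\ref{s:diff} we assume, as in \cite{CWP}, that $X=\R^n$, that each $f_i$ is lsc and that $\mu<\bl$.

\section{Preliminaries}\label{s:prel}

\subsection{The proximal mapping of a proximal hull}

\begin{Fact}[{\cite[1.25, 1.44, 3.47, 11.26]{RW}}]\label{f:hull}
Let $f:\R^n\to\RX$ be proper and lsc, and let $0<\nu<\lambda_f$.
\begin{enumerate}
\item $\Prox_\nu f$ has nonempty compact values, and $e_\rho f\uparrow f$ as $\rho\downarrow0$.
\item The function $h_\nu f=\conv(f+\q/\nu)-\q/\nu$ is proper and lsc, and $e_\nu f\le h_\nu f\le f$.
\item One has
\begin{equation}\label{e:hull}
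h_\nu f(y)=\inf\sum_jt_j\big[f(y_j)+\q(y_j-y)/\nu\big],
\end{equation}
where the infimum runs over the finite convex combinations $y=\sum_jt_jy_j$ with $t_j>0$. It is attained when finite.
\end{enumerate}
\end{Fact}

By \eqref{e:hull}, $h_\nu f$ is nonincreasing in $\nu$. The case $\nu=\mu$ of the next lemma is \cite[Lemma 2.9]{CWP}.

\begin{lem}\label{l:hull}
Let $f:\R^n\to\RX$ be proper and lsc, and let $0\le\nu\le\mu<\lambda_f$. Then
\begin{enumerate}
\item $e_\mu(h_\nu f)=e_\mu f$, and $h_\nu f$ has threshold $\lambda_f$;
\item $\Prox_\mu(h_\nu f)=\Prox_\mu f$ if $\nu<\mu$;
\item $\Prox_\mu(h_\mu f)=\conv\Prox_\mu f$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\nu>0$. Let $y\in\dom h_\nu f$, let $(t_j,y_j)$ attain \eqref{e:hull}, and put $V=\sum_jt_j\q(y_j-y)$. Since $\sum_jt_j\q(y_j-x)=V+\q(y-x)$,
\begin{equation}\label{e:var}
h_\nu f(y)+\frac{\q(y-x)}\mu
=\sum_jt_j\Big[f(y_j)+\frac{\q(y_j-x)}\mu\Big]+\Big(\frac1\nu-\frac1\mu\Big)V\ \ge\ e_\mu f(x).
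\end{equation}
Together with $h_\nu f\le f$, this gives $e_\mu(h_\nu f)=e_\mu f$ and $\Prox_\mu f\subseteq\Prox_\mu(h_\nu f)$. The envelopes agree for every parameter in $[\nu,\lambda_f[$, and $h_\nu f\le f$, so the thresholds agree.

If $y\in\Prox_\mu(h_\nu f)(x)$, equality holds in \eqref{e:var}, so every $y_j$ lies in $\Prox_\mu f(x)$. When $\nu<\mu$ we also get $V=0$, that is, $y_j=y$. This proves (b). When $\nu=\mu$ we get $y\in\conv\Prox_\mu f(x)$. As $h_\mu f+\q/\mu$ is convex, $\Prox_\mu(h_\mu f)$ is convex-valued, and (c) follows.
\end{proof}

\subsection{Epi-averages}

For arbitrary proper functions $F_1,\dots,F_m$ on $X$, define
\begin{equation}\label{e:H}
H(y)=\inf\Big\{\sum_i\alpha_iF_i(a_i):\ \sum_i\alpha_ia_i=y\Big\}.
\end{equation}
We call $H$ \emph{exact} if the infimum is attained whenever it is finite.

\begin{lem}\label{l:H}
Suppose that each $F_i$ is weakly lsc. Suppose also that, for some $x_0\in X$, all the functions $F_i-\scal{x_0}\cdot$ are bounded below and those with $i<m$ have bounded lower level sets. Then
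\begin{enumerate}
\item $H$ is proper, lsc and exact;
\item $H^*=\sum_i\alpha_iF_i^*$ and $M_H=\sum_i\alpha_iM_{F_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Subtracting a linear function, we may take $x_0=0$. Then $H$ is bounded below, hence proper. Suppose that $y^k=\sum_i\alpha_ia_i^k\to y$ and $\sum_i\alpha_iF_i(a_i^k)\to c<\infty$. Each sequence $(F_i(a_i^k))_k$ is eventually bounded above, so $(a_i^k)_k$ is bounded for $i<m$. Since $(y^k)$ is bounded, so is $(a_m^k)_k$. Along a subsequence, $a_i^k\rightharpoonup a_i$ for all $i$. Then $\sum_i\alpha_ia_i=y$ and $\sum_i\alpha_iF_i(a_i)\le c$. This proves lower semicontinuity, and the choice $y^k\equiv y$ proves exactness.

(b): For every $x$ and $y$,
\[
H(y)-\scal xy=\inf\Big\{\sum_i\alpha_i\big[F_i(a_i)-\scal x{a_i}\big]:\ \sum_i\alpha_ia_i=y\Big\}.
\]
Minimizing over $y$ gives the formula for $H^*$. If $H^*(x)=\infty$, then $M_H(x)$ and some $M_{F_i}(x)$ are empty. Otherwise, by exactness, $y\in M_H(x)$ if and only if $y=\sum_i\alpha_ia_i$ for some points $a_i$ with
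\[
\sum_i\alpha_i\big[F_i(a_i)+F_i^*(x)-\scal x{a_i}\big]=0 .
\]
Each bracket is nonnegative and vanishes exactly when $a_i\in M_{F_i}(x)$.
\end{proof}

\section{Characterizations of set-valued proximal mappings}\label{s:char}

A pair $(x,y)$ is \emph{monotonically related} to $T$ if $\scal{x'-x}{y'-y}\ge0$ for all $(x',y')\in\gph T$. In the next theorem, the implication (a)$\Rightarrow$(b) is standard convex analysis; compare \cite[Section 3]{LWWY}. The converse is what we need.

\begin{thm}[proximal mappings]\label{t:char}
For $T:X\rightrightarrows X$, the following are equivalent:
\begin{enumerate}
\item $T$ is a proximal mapping;
\item there are $w\in\Gamma_0(X)$ and $C\subseteq X$ such that $T(x)=C\cap\partial w(x)$ for all $x$.
\end{enumerate}
When $\dom T=X$, they are also equivalent to
\begin{enumerate}[start=3]
\item $T$ is cyclically monotone, and $\gph T$ contains every pair in $X\times\ran T$ that is monotonically related to $T$.
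\end{enumerate}
\end{thm}

\begin{proof}
The empty mapping equals $M_{-\q}$, and it satisfies (b) with $C=\varnothing$. So assume $\gph T\ne\varnothing$.

(a)$\Rightarrow$(b): Let $T=M_F$, $w=F^*\in\Gamma_0(X)$ and $C=\{y:F(y)=w^*(y)\}$. Since $F(y)\ge w^*(y)\ge\scal xy-w(x)$, we have $y\in M_F(x)$ if and only if $y\in C\cap\partial w(x)$.

(b)$\Rightarrow$(a): Put $W=w^*$. If $\dom W=\{p\}$, then $T\equiv\{p\}=M_W$. Assume that $\dom W$ has at least two points. Define $\theta(r)=1/k$ if $r=j/k$ is rational in lowest terms, and $\theta(r)=1$ if $r$ is irrational. Then $\theta>0$, and its infimum over each nondegenerate interval is $0$. Let
\[
F(y)=\begin{cases}W(y)&\text{if }y\in C,\\ W(y)+\theta(\|y\|)&\text{otherwise.}\end{cases}
\]
We claim that $F^*=w$. As $F\ge W$, we have $F^*\le w$. Given $y\in\dom W$, choose $z\in\dom W\setminus\{y\}$ and put $y_t=y+t(z-y)$. The function $t\mapsto\|y_t\|$ is continuous and is constant on no nondegenerate interval. Hence there are $t_k\downarrow0$ with $\theta(\|y_{t_k}\|)\to0$. By convexity of $W$, $\limsup_kF(y_{t_k})\le W(y)$. Therefore $F^*(x)\ge\scal xy-W(y)$ for all $x$, which proves the claim.

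Consequently, $y\in M_F(x)$ if and only if $F(y)+w(x)=\scal xy$. This holds if and only if $y\in\partial w(x)$ and $F(y)=W(y)$, that is, $y\in C\cap\partial w(x)$.

(b)$\Leftrightarrow$(c): By Rockafellar's theorem \cite[Theorem 22.18]{BC}, $T$ is cyclically monotone if and only if $T\subseteq\partial w$ for some $w\in\Gamma_0(X)$. In (b) we may always take $C=\ran T$. It therefore suffices to show that, when $T\subseteq\partial w$ and $\dom T=X$, a pair $(x,y)$ is monotonically related to $T$ exactly when $y\in\partial w(x)$.

If $y\in\partial w(x)$, this is the monotonicity of $\partial w$. Conversely, let $(x,y)$ be monotonically related to $T$. For $d\in X$, $t>0$ and $y'\in T(x+td)$,
\[
w(x+2td)-w(x+td)\ge t\scal{y'}d\ge t\scal yd .
\]
Sum over $t=2^{-k}$, $k\ge1$. Since $w$ is finite and convex, it is continuous on lines, and we obtain $w(x+d)-w(x)\ge\scal yd$.
\end{proof}

The function built in this proof need not be lsc. In $\R^n$, the lsc case has the following description.

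\begin{thm}[proximal mappings of lsc functions]\label{t:lsc}
For $T:\R^n\rightrightarrows\R^n$, the following are equivalent:
\begin{enumerate}
\item $T$ is the proximal mapping of a proper lsc function;
\item there is $w\in\Gamma_0(\R^n)$ such that $\intt\dom w\subseteq\dom T$ and
\begin{equation}\label{e:lsc}
(\forall x\in\R^n)\quad T(x)=\bigcap_{\varepsilon>0}\cl\big(\ran T\cap\partial_\varepsilon w(x)\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): If $T$ is empty, take $w=\iota_{\{0\}}$. Otherwise write $T=M_F$ with $F$ lsc, and put $w=F^*$. If $x\in\intt\dom w$, then $w\le c$ on a ball of some radius $r>0$ about $x$. Hence $F-\scal x\cdot\ge r\|\cdot\|-c$, and so $T(x)\neq\varnothing$.

The inclusion $\subseteq$ in \eqref{e:lsc} holds because $T\subseteq\partial w$. For the converse, let $y_k\in\ran T\cap\partial_{1/k}w(x)$ and $y_k\to y$. Since $F=w^*$ on $\ran T$, we have $F(y_k)+w(x)\le\scal x{y_k}+1/k$. Lower semicontinuity gives $y\in T(x)$.

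(b)$\Rightarrow$(a): Put $W=w^*$ and $E=\cl(W+\iota_{\ran T})\ge W$. Then \eqref{e:lsc} says that $T(x)=\{y:E(y)+w(x)=\scal xy\}$. The function
\[
F=\min\Big\{E,\ W+\frac1{1+\|\cdot\|}\Big\}
\]
is proper and lsc, and $F^*\le w$. If $x\in\intt\dom w$, any $y\in T(x)$ shows that $F^*(x)\geq w(x)$. If $x\notin\intt\dom w$, there is $d\ne0$ with $\scal d{x'-x}\le0$ for all $x'\in\dom w$. Then $W(y+td)\le W(y)+t\scal xd$ for all $y$ and $t\ge0$, whence
\[
F^*(x)\ge\scal xy-W(y)-\frac1{1+\|y+td\|}.
\]
Let $t\to\infty$ and take the supremum over $y$ to get $F^*(x)\ge w(x)$. Thus $F^*=w$. Since $W(y)+w(x)\ge\scal xy$, the equality $F(y)+w(x)=\scal xy$ holds exactly when $E(y)+w(x)=\scal xy$. Hence $M_F=T$.
\end{proof}

\begin{thm}[linear compositions and sums]\label{t:calc}
\begin{enumerate}
\item Let $Y$ be a real Hilbert space, let $L:X\to Y$ be linear and bounded, and let $S$ be a proximal mapping on $Y$. Then $L^*SL$ is a proximal mapping on $X$.
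\item If $T_1,\dots,T_m$ are proximal mappings on $X$ and $\beta_1,\dots,\beta_m>0$, then $\sum_i\beta_iT_i$ is a proximal mapping.
\end{enumerate}
\end{thm}

\begin{proof}
(a): We may assume that $T=L^*SL$ has nonempty graph. By Theorem~\ref{t:char}, $S=D\cap\partial u$ with $u\in\Gamma_0(Y)$ and $D\subseteq Y$. Then $w=u\circ L\in\Gamma_0(X)$, and $T(x)\subseteq\ran T\cap\partial w(x)$.

Conversely, let $y\in\ran T\cap\partial w(x)$. Write $y=L^*a$ with $a\in D\cap\partial u(Lx')$. As $y$ belongs to both $\partial w(x)$ and $\partial w(x')$,
\[
u(Lx)-u(Lx')=\scal y{x-x'}=\scal a{Lx-Lx'}.
\]
So for every $z\in Y$,
\[
u(z)\ge u(Lx')+\scal a{z-Lx'}=u(Lx)+\scal a{z-Lx}.
\]
Thus $a\in D\cap\partial u(Lx)=S(Lx)$ and $y\in T(x)$. Theorem~\ref{t:char} now applies to $T$.

(b): Write $T_i=M_{G_i}$. Give $Y=X^m$ the inner product $\sum_i\beta_i\scal{a_i}{b_i}$, and put $G(a)=\sum_i\beta_iG_i(a_i)$ and $Lx=(x,\dots,x)$. Then $M_G(Lx)=\prod_iT_i(x)$ and $L^*a=\sum_i\beta_ia_i$. Apply (a).
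\end{proof}

\section{The exact proximal average}\label{s:main}

We now work under the assumptions of \cite{CWP} and construct an explicit lsc average. Define
\begin{equation}\label{e:def}
\av(y)=\inf\Big\{\sum_i\alpha_i\Big[f_i(a_i)+\frac1{2\mu}\|a_i-y\|^2\Big]:\ \sum_i\alpha_ia_i=y\Big\},
\end{equation}
and define the \emph{exact proximal average} with parameter $\nu$ by
\[
\avn=h_\nu\av\qquad(0\le\nu<\mu).
\]
We use the same formula for $\nu=\mu$. Since $\sum_i\alpha_i\q(a_i-y)=\sum_i\alpha_i\q(a_i)-\q(y)$ in \eqref{e:def},
\begin{equation}\label{e:psiH}
\mu\av+\q=H,
\end{equation}
where $H$ is given by \eqref{e:H}. Each $F_i$ is lsc and coercive, so Lemma~\ref{l:H} applies with $x_0=0$.

\begin{thm}[basic properties]\label{t:basic}
Let $0\le\nu\le\mu$. The following hold.
\begin{enumerate}
\item The average $\avn$ is proper and lsc, and it is $\nu$-proximal when $\nu>0$.
\item Its threshold $\lambda$ exceeds $\mu$ and satisfies, with $1/\infty=0$,
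\[
\frac1{\lambda-\mu}\le\sum_i\frac{\alpha_i}{\lambda_i-\mu}.
\]
In particular, $\lambda\ge\bl$.
\item $e_\mu\avn=\sum_i\alpha_ie_\mu f_i$.
\item $\psi^\alpha_{\mu,\mu}=\vphi$, and $\sum_i\alpha_ie_\mu f_i\le\vphi\le\avn\le\sum_i\alpha_if_i$.
\item If every $f_i$ is $\mu$-proximal, then $\avn=\av=\vphi$. For convex $f_i$, this is the proximal average of \cite{BGLW}.
\end{enumerate}
\end{thm}

\begin{proof}
(a), (b): The function $\av$ is proper and lsc by \eqref{e:psiH} and Lemma~\ref{l:H}. Choose $\rho_i\in\left]\mu,\lambda_i\right[$ and $c$ with $f_i\ge-\q/\rho_i-c$. Then $F_i\ge\delta_i\q-\mu c$, where $\delta_i=1-\mu/\rho_i$. By the Cauchy--Schwarz inequality,
\[
\q\Big(\sum_i\alpha_ia_i\Big)\le\Big(\sum_i\frac{\alpha_i}{\delta_i}\Big)\sum_i\alpha_i\delta_i\q(a_i).
\]
Hence $H\ge\delta\q-\mu c$, where $1/\delta=\sum_i\alpha_i/\delta_i$. Define $\rho>\mu$ by $1/(\rho-\mu)=\sum_i\alpha_i/(\rho_i-\mu)$. As $1/\delta_i=1+\mu/(\rho_i-\mu)$, we get $\delta=1-\mu/\rho$. Therefore
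\begin{equation}\label{e:lower}
\av\ge-\q/\rho-c .
\end{equation}
Letting $\rho_i\uparrow\lambda_i$ proves (b) for $\nu=0$. Fact~\ref{f:hull} and Lemma~\ref{l:hull}(a) give (a) and (b) for $\nu>0$.

(c): For $\nu=0$, combine \eqref{e:tilt}, \eqref{e:psiH} and Lemma~\ref{l:H}(b). For $\nu>0$, use Lemma~\ref{l:hull}(a).

(d): By (c), $h_\mu\av=-e_\mu(-e_\mu\av)=\vphi$. Moreover $e_\mu\av\le h_\mu\av\le h_\nu\av\le\av$. For the last inequality in (d), take $a_i=y$ in \eqref{e:def}.

(e): If every $F_i$ is convex, so is $H$. Then $\av$ is $\nu$-proximal for each $\nu\in\left]0,\mu\right]$, so $h_\nu\av=\av$.
\end{proof}

The bound in (b) is attained by $f_i=-\q/\lambda_i$. For $\nu=\mu$ it sharpens the estimate $\lambda\ge\bl$ of \cite[Theorem 5.1(b)]{CWP}. By (c), all the averages $\avn$ have the same infimum and minimizers as $\vphi$. By (d), they converge pointwise to $\sum_i\alpha_if_i$ as $\mu\downarrow0$.

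\begin{thm}[the proximal mapping of the average]\label{t:main}
For every $\nu\in[0,\mu[$ and every $x\in\R^n$,
\[
\Prox_\mu\avn(x)=\sum_i\alpha_i\Prox_\mu f_i(x).
\]
For $\nu=\mu$, the right-hand side is replaced by its convex hull.
\end{thm}

\begin{proof}
By \eqref{e:tilt}, \eqref{e:psiH} and Lemma~\ref{l:H}(b),
\[
\Prox_\mu\av=M_H=\sum_i\alpha_iM_{F_i}=\sum_i\alpha_i\Prox_\mu f_i .
\]
The threshold of $\av$ exceeds $\mu$, so parts (b) and (c) of Lemma~\ref{l:hull} complete the proof.
\end{proof}

The convex hull commutes with Minkowski sums, so the case $\nu=\mu$ is \eqref{e:old}. The range $\nu<\mu$ cannot be enlarged by any other construction, because $\Prox_\mu$ of a $\mu$-proximal function is convex-valued.

\begin{ex}
On $\R$, let $f_1=f_2=\iota_{\{-1,1\}}$ and $\alpha=(\frac12,\frac12)$. Then $\av(\pm1)=0$, $\av(0)=1/(2\mu)$, and $\av=\infty$ elsewhere. For $0<\nu\le\mu$,
\[
\avn(y)=\frac{1-|y|}{2\mu}+\frac{|y|-y^2}{2\nu}+\iota_{[-1,1]}(y).
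\]
The set $\Prox_\mu\avn(0)$ is $\{-1,0,1\}$ for $\nu<\mu$ and $[-1,1]$ for $\nu=\mu$. For $\mu=\frac12$ and $\nu=\frac14$, the average agrees on $[-1,1]$ with the function exhibited in \cite[Section 10]{CWP}.
\end{ex}

\section{Epi-continuity of the average}\label{s:epi}

Recall that $g_k\epi g$ if, at every $y$, one has $\liminf_kg_k(y^k)\ge g(y)$ for all sequences $y^k\to y$, and $\limsup_kg_k(y^k)\le g(y)$ for some sequence $y^k\to y$. We call the latter a \emph{recovery sequence}. In this section the weights may vanish.

\begin{thm}[full epi-continuity]\label{t:epi}
Let $f_i^k\epi f_i$, where the $f_i^k$ are proper and lsc and satisfy $f_i^k\ge-\q/\lambda-c$ for fixed $\lambda>\mu$ and $c\geq0$. Let $\alpha^k\to\alpha$ in the unit simplex, $\mu_k\to\mu$ in $\left]0,\lambda\right[$, and $\nu_k\to\nu$ with $0\le\nu_k\le\mu_k$. Then the averages $\psi^{\alpha^k}_{\mu_k,\nu_k}$ of $f_1^k,\dots,f_m^k$ epi-converge to $\avn$.
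\end{thm}

\begin{proof}
Let $g_k$ be the average \eqref{e:def} formed from the $k$th data, and let $g=\av$.

\emph{Step 1: $g_k\epi g$.} The functions $F_i^k=\mu_kf_i^k+\q$ epi-converge to $F_i$, and $F_i^k\ge\delta\q-\lambda c$ for a fixed $\delta>0$. By \eqref{e:psiH}, it suffices to show $H_k\epi H$ for the corresponding functions \eqref{e:H}. Put $I=\{i:\alpha_i>0\}$.

Let $y^k\to y$. Passing to a subsequence, we may assume that $H_k(y^k)$ converges to its lower limit and that this limit is finite. Take optimal decompositions $y^k=\sum_i\alpha_i^ka_i^k$. The sums $\sum_i\alpha_i^k\|a_i^k\|^2$ are bounded. For $i\in I$, we may therefore assume $a_i^k\to a_i$. For $i\notin I$, we get $\alpha_i^ka_i^k\to0$ and $\alpha_i^kF_i^k(a_i^k)\ge-\alpha_i^k\lambda c\to0$. Hence $y=\sum_{i\in I}\alpha_ia_i$, and
\[
\lim_kH_k(y^k)\ge\sum_{i\in I}\alpha_iF_i(a_i)\ge H(y).
\]

Next let $y\in\dom H$, with optimal decomposition $(a_i)_{i\in I}$. For $i\notin I$, choose any $a_i\in\dom F_i$. If $a_i^k\to a_i$ are recovery sequences for the $F_i$, then $\sum_i\alpha_i^ka_i^k$ is a recovery sequence for $H$ at $y$.

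\emph{Step 2: $h_{\nu_k}g_k\epi h_\nu g$ when $\nu>0$.} The proof of \eqref{e:lower}, with every $\rho_i=\lambda$, gives $g_k\ge-\q/\lambda-c$. Fix $x$. Since $\nu<\lambda$, points of $\Prox_{\nu_k}g_k(x)$ remain bounded along any subsequence on which $e_{\nu_k}g_k(x)$ is bounded above. Passing to cluster points and using Step 1, we get $\liminf_ke_{\nu_k}g_k(x)\ge e_\nu g(x)$. So for $y^k\to y$,
\[
\liminf_kh_{\nu_k}g_k(y^k)\ge\liminf_k\Big[e_{\nu_k}g_k(x)-\frac{\q(y^k-x)}{\nu_k}\Big]\ge e_\nu g(x)-\frac{\q(y-x)}\nu .
\]
The supremum over $x$ of the right-hand side is $h_\nu g(y)$.

For $y\in\dom h_\nu g$, let $(t_j,y_j)$ attain \eqref{e:hull}, and take recovery sequences $y_j^k\to y_j$ for $g$. By \eqref{e:hull}, $\sum_jt_jy_j^k$ is a recovery sequence for $h_\nu g$ at $y$.

\emph{Step 3: the case $\nu=0$.} Recovery sequences exist because $h_{\nu_k}g_k\le g_k$. For $0<\rho<\mu$, eventually $h_{\nu_k}g_k\ge h_\rho g_k$. Step 2, applied to the constant sequence $\rho$, gives
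\[
\liminf_kh_{\nu_k}g_k(y^k)\ge h_\rho g(y)\ge e_\rho g(y)
\]
whenever $y^k\to y$. Now let $\rho\downarrow0$.
\end{proof}

The path $\alpha\mapsto\vphi$ joins the proximal hulls of two functions \cite[Corollary 6.10]{CWP}. The exact average joins the functions themselves.

\begin{cor}\label{c:path}
Let $m=2$ and $\Psi_t=\psi^{(t,1-t)}_{\mu,\,t(1-t)\mu}$ for $t\in[0,1]$. Then $t\mapsto\Psi_t$ is epi-continuous, $\Psi_0=f_2$, $\Psi_1=f_1$, and
\[
\Prox_\mu\Psi_t=t\Prox_\mu f_1+(1-t)\Prox_\mu f_2 .
\]
For $0<t<1$, the function $\Psi_t$ is hypoconvex.
\end{cor}

\begin{proof}
Combine Theorems~\ref{t:basic}, \ref{t:main} and~\ref{t:epi}.
\end{proof}

\section{Differentiability of the average}\label{s:diff}

The function $\av$ need not inherit differentiability. If $f_1=0$, $f_2=\iota_{\{-1,1\}}$ and $\alpha=(\frac12,\frac12)$, then $\av(y)=(1-|y|)^2/(2\mu)$. Any positive $\nu$ removes this defect. The proof adapts the usual arguments for smoothness of convex hulls \cite{BHU,KK}.

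\begin{thm}[differentiability]\label{t:diff}
Let $0<\nu\le\mu$.
\begin{enumerate}
\item Suppose that $\hat\partial f_1(a)$ has at most one element for every $a$. Then $\dom\avn=\sum_i\alpha_i\conv\dom f_i$ has nonempty interior, $\avn$ is continuously differentiable on this interior, and $\hat\partial\avn$ is empty elsewhere. In particular, $\avn$ is $\mathcal C^1$ on $\R^n$ if $f_1$ is differentiable on $\R^n$.
\item If $f_1$ has a Lipschitz continuous gradient on $\R^n$, then so does $\avn$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\kappa=1/\nu-1/\mu$, $G=\av+\q/\nu=H/\mu+\kappa\q$, and $K=\conv G=\avn+\q/\nu$. The formula for the domain follows from $\dom G=\sum_i\alpha_i\dom f_i$.

Let $z\in\dom G$, with optimal decomposition $z=\sum_i\alpha_ia_i$. Replacing $a_1$ by $a_1+d$ gives
\begin{equation}\label{e:move}
G(z+\alpha_1d)-G(z)\le\frac{\alpha_1}\mu\big[F_1(a_1+d)-F_1(a_1)\big]+\kappa\big[\q(z+\alpha_1d)-\q(z)\big].
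\end{equation}
For $y\in\dom K$, Fact~\ref{f:hull} provides a convex combination $y=\sum_jt_jy_j$ with $t_j>0$ and $K(y)=\sum_jt_jG(y_j)$.

(a): Fix $y$, let $z$ be one of the points $y_j$, and fix an optimal decomposition of $z$. Let $s\in\partial K(y)$. The affine function $\ell=K(y)+\scal s{\cdot-y}$ lies below $G$, and $\sum_jt_j\ell(y_j)=\sum_jt_jG(y_j)$. So $\ell(z)=G(z)$, and the left-hand side of \eqref{e:move} is at least $\alpha_1\scal sd$. It follows that
\[
f_1(a_1+d)-f_1(a_1)\ge\scal{s-a_1/\mu-\kappa z}d-O(\|d\|^2).
\]
Thus $s\in\hat\partial f_1(a_1)+a_1/\mu+\kappa z$. The points $z$ and $a_1$ do not depend on $s$, so $\partial K(y)$ has at most one element.

By \cite[Theorems 25.5 and 26.1]{Rock}, a function in $\Gamma_0(\R^n)$ with this property is continuously differentiable on the nonempty interior of its domain and has no subgradient elsewhere. Subtracting $\q/\nu$ proves (a).

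(b): Let $L$ be a Lipschitz constant of $\nabla f_1$, and put $C=(L+1/\mu)/\alpha_1+\kappa$. Adding the inequalities \eqref{e:move} for $\pm d/\alpha_1$ gives
\[
G(z+d)+G(z-d)-2G(z)\le C\|d\|^2 .
\]
Since $K(y\pm d)\le\sum_jt_jG(y_j\pm d)$, the same inequality holds for $K$. Hence the continuous function $C\q-K$ is convex. As $K$ is convex too, $\nabla K$ is $C$-Lipschitz \cite[Theorem 18.15]{BC}.
\end{proof}

For $\nu=\mu$, part (a) gives \cite[Corollary 8.7]{CWP}, and part (b) removes the assumption that $f_1$ is $\mu$-proximal from \cite[Proposition 8.9]{CWP}. For $0<t<1$, both parts apply to the functions $\Psi_t$ of Corollary~\ref{c:path}.

\section{Integrals and Bregman distances}\label{s:int}

\subsection{Integrals of proximal mappings}

Let $(\Omega,\mathcal A,P)$ be a complete probability space. The \emph{Aumann integral} $\int M\,dP$ of $M:\Omega\rightrightarrows\R^n$ is the set of integrals of its integrable selections.

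\begin{Fact}[Artstein \cite{Art}]\label{f:art}
Let $a_k:\Omega\to\R^n$ be uniformly integrable, with $\int a_k\,dP\to y$. Then there is an integrable $a$ such that $\int a\,dP=y$ and $a(\omega)$ is a cluster point of $(a_k(\omega))_k$ for almost every $\omega$.
\end{Fact}

\begin{thm}\label{t:int}
Let $(\omega,a)\mapsto f_\omega(a)$ be a proper normal integrand on $\Omega\times\R^n$. Suppose that there are $\lambda>\mu$, $c\in L^1(\Omega)$ and $b\in L^2(\Omega;\R^n)$ with $f_\omega\ge-\q/\lambda-c(\omega)$ and $\int f_\omega(b(\omega))\,dP<\infty$. Let $\psi$ be the lsc hull of
\[
y\mapsto\inf\Big\{\int\Big[f_\omega(a(\omega))+\frac{\q(a(\omega)-y)}\mu\Big]dP:\ a\in L^2(\Omega;\R^n),\ \int a\,dP=y\Big\}.
\]
Then $\psi$ is proper, $\lambda_\psi\ge\lambda$, and for every $x$,
\[
e_\mu\psi(x)=\int e_\mu f_\omega(x)\,dP,\qquad \Prox_\mu\psi(x)=\int\Prox_\mu f_\omega(x)\,dP .
\]
\end{thm}

\begin{proof}
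Put $\delta=1-\mu/\lambda$ and $F_\omega=\mu f_\omega+\q\ge\delta\q-\mu c(\omega)$. Then $\mu\psi+\q=\cl H$, where now
\[
H(y)=\inf\Big\{\int F_\omega(a(\omega))\,dP:\ a\in L^2,\ \int a\,dP=y\Big\}.
\]
This function is finite at $\int b\,dP$, and $H\ge\delta\q-\mu\int c\,dP$ by Jensen's inequality. So $\psi$ is proper and $\lambda_\psi\ge\lambda$.

Fix $x$, and put $u(\omega)=F_\omega^*(x)$ and $M(\omega)=\Prox_\mu f_\omega(x)\neq\varnothing$. Both are measurable, and $M$ has a measurable selection \cite[14.6, 14.37]{RW}. The function $u$ is integrable, since
\[
\scal x{b(\omega)}-F_\omega(b(\omega))\le u(\omega)\le\q(x)/\delta+\mu c(\omega).
\]
The function $\gamma_\omega=F_\omega-\scal x\cdot+u(\omega)$ is nonnegative and lsc, and its zero set is $M(\omega)$. Moreover,
\begin{equation}\label{e:gap}
\gamma_\omega\ge\tfrac\delta2\q-r(\omega),\qquad\text{where } r=\mu c-u+2\q(x)/\delta\in L^1(\Omega).
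\end{equation}
In particular, every measurable selection of $M$ belongs to $L^2$. We have
\[
H(y)-\scal xy+\int u\,dP=\inf\Big\{\int\gamma_\omega(a(\omega))\,dP:\ a\in L^2,\ \int a\,dP=y\Big\}.
\]
The right-hand side is nonnegative and vanishes on the nonempty set $\int M\,dP$. Hence $(\cl H)^*(x)=\int u\,dP$, which is the formula for the envelope, and $\int M\,dP\subseteq\Prox_\mu\psi(x)$.

Conversely, let $y\in\Prox_\mu\psi(x)$. There are $a_k\in L^2$ with $\int a_k\,dP\to y$ and $\int\gamma_\omega(a_k(\omega))\,dP\to0$. Passing to a subsequence, $\gamma_\omega(a_k(\omega))\to0$ almost everywhere. By \eqref{e:gap}, $(a_k)$ is bounded in $L^2$, hence uniformly integrable. Let $a$ be given by Fact~\ref{f:art}. Lower semicontinuity yields $\gamma_\omega(a(\omega))=0$ almost everywhere, so $y\in\int M\,dP$.
\end{proof}

\begin{rem}
Let $f_\omega=f_i$ on $\Omega_i$, where the sets $\Omega_i$ partition $\Omega$ and $P(\Omega_i)=\alpha_i$. If the $\Omega_i$ are atoms, the Aumann integral is the right-hand side of \eqref{e:new}. If $P$ is atomless, each $\Omega_i$ can be split in arbitrary proportions, and the integral is the right-hand side of \eqref{e:old}. The two formulas are thus the atomic and atomless cases of one identity.
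\end{rem}

\subsection{Bregman proximal mappings}

Let $\chi\in\Gamma_0(\R^n)$ be differentiable on $U=\intt\dom\chi\ne\varnothing$. For $x\in U$, the left Bregman proximal mapping is
\[
\Prox^\chi_\mu f(x)=\argmin_y\big\{\mu f(y)+\chi(y)-\chi(x)-\scal{\nabla\chi(x)}{y-x}\big\}.
\]
The hypothesis of the next corollary holds under the standing assumptions of \cite{WB}, where the identity is obtained with convex hulls.

\begin{cor}
Suppose that the functions $F_i=\mu f_i+\chi$ are proper, lsc and coercive, and define $H$ by \eqref{e:H}. Let $\psi=(H-\chi)/\mu$ on $\dom\chi$ and $\psi=\infty$ elsewhere. Then $\psi$ is proper and lsc on $U$, and
\[
\Prox_\mu^\chi\psi=\sum_i\alpha_i\Prox_\mu^\chi f_i\quad\text{on }U.
\]
\end{cor}

\begin{proof}
As $\dom\chi$ is convex, it contains $\dom H$. So $\mu\psi+\chi=H$, and $\psi$ is proper. Now use Lemma~\ref{l:H}, the continuity of $\chi$ on $U$, and the identity $\Prox^\chi_\mu f=M_{\mu f+\chi}\circ\nabla\chi$.
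\end{proof}

\section{The general question}\label{s:gen}

We return to an arbitrary Hilbert space $X$ and an arbitrary $\mu>0$.

\begin{thm}\label{t:gen}
Let $f_1,\dots,f_m:X\to\RX$ be proper, and let $T=\sum_i\alpha_i\Prox_\mu f_i$. Then $T=\Prox_\mu f$ for some proper function $f$. One can choose $f$ lsc in each of the following cases:
\begin{enumerate}
\item every $\mu f_i+\q$ is weakly lsc, and $\mu<\lambda_i$ for all but at most one $i$;
\item $X=\R^n$, every $f_i$ is lsc, and $\dom T$ is not contained in an affine hyperplane.
\end{enumerate}
In both cases, $f=\av$ is such a choice unless $\dom T=\varnothing$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{t:calc}(b). If $\dom T=\varnothing$, the continuous function $f=-2\q/\mu$ represents $T$. Otherwise, by \eqref{e:tilt} and \eqref{e:psiH}, it suffices to verify the hypotheses of Lemma~\ref{l:H}.

(a): Relabel so that $\mu<\lambda_i$ for $i<m$, and take $x_0\in\dom T$. Every $F_i-\scal{x_0}\cdot$ has a minimizer, so it is bounded below. For $i<m$, the function $F_i$ is coercive.

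(b): Each convex set $\dom F_i^*$ contains $\dom T$. So an interior point $x_0$ of $\conv\dom T$ is interior to every $\dom F_i^*$. Then $F_i^*\le c$ on a ball of some radius $r>0$ about $x_0$, which gives $F_i-\scal{x_0}\cdot\ge r\|\cdot\|-c$.
\end{proof}

The proximal mapping of an lsc function has closed values. We use this to show that the conditions of Theorem~\ref{t:gen} are sharp. In both examples $m=2$, and $\mu$ and the weights are arbitrary.

\begin{ex}[two functions at the threshold]\label{x:thr}
On $\R^n$, let
\[
f_i(y)=\sin^2(\pi y_1/p_i)-\frac{y_1^2}{2\mu},\qquad p_1=\frac1{\alpha_1},\quad p_2=\frac{\sqrt2}{\alpha_2}.
\]
These functions are analytic with Lipschitz gradients, and $\lambda_1=\lambda_2=\mu$. We have $\Prox_\mu f_i(x)=p_i\mathbb Z\times\{(x_2,\dots,x_n)\}$ if $x_1=0$, and $\Prox_\mu f_i(x)=\varnothing$ otherwise. Hence $\dom T$ is a hyperplane, and
\[
T(0)=(\mathbb Z+\sqrt2\,\mathbb Z)\times\{0\}
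\]
is not closed. So $T$ is not the proximal mapping of any lsc function. Thus (a) cannot allow two exceptional indices, and (b) cannot allow a hyperplane.
\end{ex}

\begin{ex}[infinite dimensions]\label{x:inf}
Let $(v_k)_{k\ge1}$ be an orthonormal sequence in $X$. Consider the closed bounded sets
\[
A_1=\{y:\|y\|=3\}\cup\{v_k:k\ge2\},\qquad A_2=\{y:\|y\|=2\}\cup\{v_1/k-v_k:k\ge2\},
\]
and let $f_i=\iota_{A_i/\alpha_i}-\q/\mu$. Each $f_i$ is lsc and bounded below, so $\lambda_i=\infty$.

The set $\Prox_\mu f_i(x)$ consists of the maximizers of $\scal x\cdot$ on $A_i/\alpha_i$. It is a singleton for $x\ne0$, and it equals $A_i/\alpha_i$ for $x=0$. Therefore $\dom T=X$ and $T(0)=A_1+A_2$. This set contains $v_1/k$ for every $k\ge2$. It does not contain $0$, because no point of $A_1$ has the same norm as a point of $A_2$. So $T$ is not the proximal mapping of any lsc function. Thus weak lower semicontinuity in (a) cannot be replaced by lower semicontinuity, and (b) fails in infinite dimensions.
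\end{ex}

\begin{cor}
For every Hilbert space $X$ and every $\mu>0$, the set $\{\Prox_\mu f: f\text{ proper}\}$ is closed under convex combinations. The set
\[
\{\Prox_\mu f:\ f\text{ is proper and lsc, and }\mu<\lambda_f\}
\]
is closed under convex combinations if and only if $X$ is finite-dimensional.
\end{cor}

\begin{proof}
The first statement is contained in Theorem~\ref{t:gen}. The second follows from Theorems~\ref{t:basic} and~\ref{t:main} and Example~\ref{x:inf}.
\end{proof}

\end{document}
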